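# Asymptotic equivalence for nonparametric regression when the error density has a power singularity at its end-point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In frontier and auction models the regression errors are often bounded on one side, with a density that behaves like $u^{c-1}$ at distance $u$ from the end-point. When $c<2$ the problem is non-regular. Convergence rates for the regression curve are well understood, but a global description of the statistical experiment has been available only when the density has a jump, that is, when $c=1$. We give one for every other $c\in(0,2)$, and in every dimension $p$. The regression problem is asymptotically equivalent, in Le Cam's sense, to observing a Poisson process whose intensity is a pure power of the height above the curve. It suffices that the curve have smoothness $\beta>p/\{2\min(1,d,2-c)\}$, where $d$ is the exponent of the remainder in the power law. For gamma and Weibull errors this condition is also necessary, and over a range of smoothness we identify the exponent of the Le Cam distance. Equivalence persists in cases where the curve cannot be estimated at rate $n^{-1/2}$. The reason is that an entire conventional regression sample can be manufactured from the data near the boundary without detectably disturbing them.

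## 1. Introduction

Inference about the end-point of a distribution is a classical source of non-regular statistical behaviour. If the density is proportional to $u^{c-1}$ near the end-point, with $0<c<2$, then Fisher information is infinite and likelihood ratios have Poisson rather than Gaussian limits. See Ibragimov and Has'minskii (1981), Smith (1985) and Janssen and Marohn (1994). The same features arise in parametric regression models for auctions and production frontiers (Smith (1994); Knight (2001); Chernozhukov and Hong (2004)).

Nonparametric work has concentrated on rates of convergence. Härdle *et al.* (1995) studied support curves with a power-law boundary. Hall and Van Keilegom (2009) showed that a twice-differentiable regression function of $p$ variables can be estimated at the optimal rate $n^{-2/(p+2c)}$. Jirak *et al.* (2014) treated general smoothness when $p=1$, and adapted both to it and to $c$. The estimators in these papers use only the extreme observations. It is natural to ask whether the rest of the error distribution matters for *any* purpose, including the constants in minimax risks, the power of tests and the estimation of functionals.

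Le Cam's theory of asymptotic equivalence gives this question a precise form. For regular errors, nonparametric regression is equivalent to Gaussian white noise (Brown and Low (1996); Grama and Nussbaum (2002); Reiß (2008)). The closest work to ours is that of Meister and Reiß (2013). They proved equivalence to Poisson boundary models when the error density has jumps at its end-points, for a univariate deterministic design and smoothness greater than 2. They also pointed out that other kinds of boundary behaviour lead to a different Hellinger geometry. Their argument rests on the sufficiency of local extremes, a property which is lost when $c\ne1$. We know of no global equivalence theorem in that case.

The present paper supplies one, for $0<c<1$ and $1<c<2$ and for random designs in any dimension. It gives a bound on the Le Cam distance, and shows that the smoothness required cannot be reduced.

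The result has a paradoxical aspect. Let $\delta$ be the accuracy with which the curve can be estimated. The obvious way of passing between the two experiments is to keep the points near the boundary and simulate the others from an estimate of the curve. This incurs a squared Hellinger error of order at least $n\delta^2$, so it can work only if $\delta=o(n^{-1/2})$. However, for gamma errors and twice-differentiable functions of one variable, that condition requires $c<3/2$, whereas we shall show that equivalence holds up to $c=7/4$. Between these values the observations far from the boundary easily distinguish the curve from its estimate, and yet their distribution is irrelevant to every decision problem.

The explanation is that, when $c\neq1$, each layer of data at distance about $u$ from the boundary carries regular information of order $nu^{c-2}$. Information can be passed from layer to layer by rotating the data. A surplus or deficit far from the boundary can therefore be transferred to the lowest layer, where it is too small a fraction of the total to be detected.

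## 2. Methodology

### 2.1. Model

We observe independent and identically distributed pairs $(X_1,Y_1),\ldots,(X_n,Y_n)$, with

$$Y_i=a(X_i)+\varepsilon_i. \tag{2.1}$$

The design points have density $g$ on $\mathcal X=[0,1]^p$. Given $X_i=x$, the error has density $f(u|x)$, which vanishes for $u\le0$ and satisfies

$$f(u|x)=b(x)\,c\,u^{c-1}\ell(u|x),\qquad u>0. \tag{2.2}$$

We assume the following.

> The constant $c$ lies in $(0,1)\cup(1,2)$. The functions $g$, $b$ and $f$ are measurable, and $g$ and $b$ are bounded away from zero and infinity. In $u>0$, $f$ is positive and has four continuous derivatives. For some $d>0$ and $C>0$,
> $$|(u\partial_u)^k\log\ell(u|x)|\le Cu^d\qquad(0<u\le2,\ 0\le k\le4,\ x\in\mathcal X). \tag{2.3}$$

> With $S(u|x)=\sup_{|t|\le1/2}\{|\partial_u\log f(u+t|x)|+|\partial_u^2\log f(u+t|x)|^{1/2}\}$,
> $$\sup_x\int_1^\infty S(u|x)^kf(u|x)\,du<\infty\qquad\text{for each }k\ge2. \tag{2.4}$$

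Condition (2.3) is a differentiated form of the remainder assumption of Hall and Van Keilegom (2009). Condition (2.4) allows light or heavy upper tails. No smoothness in $x$ is required of $g$, $b$ or $f$.

The parameter $a$ ranges over the Hölder ball $\mathcal A=\mathcal A(\beta,L)$. This consists of the functions whose partial derivatives of order less than $\beta$ are bounded by $L$, those of order $\lceil\beta\rceil-1$ being Hölder continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$. As is usual in equivalence theory, $g$ and $f$ are fixed. Write $\mathcal R_n$ for the resulting experiment.

### 2.2. The Poisson experiment

In the experiment $\mathcal P_n$ we observe a Poisson process on $\mathcal X\times\mathbb R$ with intensity

$$n\,g(x)\,b(x)\,c\,\{y-a(x)\}^{c-1}I\{y>a(x)\},\qquad a\in\mathcal A. \tag{2.5}$$

The error distribution enters only through $b$ and $c$.

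For experiments $\mathcal E=(P_a)$ and $\mathcal F=(Q_a)$, define
$$\operatorname{def}(\mathcal E,\mathcal F)=\inf_K\sup_a\|KP_a-Q_a\|_{\rm TV},$$
where the infimum is over Markov kernels. The Le Cam distance $\Delta(\mathcal E,\mathcal F)$ is the larger of $\operatorname{def}(\mathcal E,\mathcal F)$ and $\operatorname{def}(\mathcal F,\mathcal E)$. If $\Delta<\epsilon$ and the loss takes values in $[0,1]$, then every procedure in either experiment has a counterpart in the other whose risk differs by less than $\epsilon$ at every $a$.

### 2.3. Transforming one experiment into the other

Our kernels are explicit. The data are Poissonised and divided into three parts. One part provides a pilot estimator, the second acts as a lender of information, and the third is transformed. The roles are then rotated. The local transformation has three ingredients.

1. In each dyadic layer above the pilot estimator, the lender is thinned so that the scores of the retained points are nearly Gaussian. This is where $c\ne1$ is needed.
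2. A rotation couples adjacent layers. It amplifies the signal in a chosen layer at the expense of the lowest one, the gains and losses in intermediate layers cancelling because $a$ is smooth. The surplus is split off as Gaussian observations, and the lender is returned with almost its original distribution.
3. The signs of these observations determine whether points in the third part are moved slightly up or slightly down. Two suitably chosen maps turn one error density into the other, a layer at a time.

Localisation by sample splitting goes back to Nussbaum (1996), and our pilot estimator is modelled on that of Meister and Reiß (2013). For Poissonisation by adding and deleting observations, see Low and Zhou (2007). That a small relative increase in information can be undetectable is the theme of Mammen (1986) and Axelrod *et al.* (2022).

## 3. Theoretical properties

### 3.1. Asymptotic equivalence

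Put

$$d_*=\min(1,d,2-c),\qquad \kappa=\frac{\min(2d_*\beta-p,\;c\beta)}{2(c\beta+p)}.$$

**Theorem 1.** *Assume (2.1)–(2.4). If $\beta>p/(2d_*)$, then $\mathcal R_n$ and $\mathcal P_n$ are asymptotically equivalent, and*
$$\Delta(\mathcal R_n,\mathcal P_n)\le n^{-\kappa+o(1)}.$$

In particular, consider two error distributions that satisfy these conditions and have the same leading term $b(x)cu^{c-1}$. For every bounded loss function they give asymptotically the same minimax risks, Bayes risks and attainable risk functions.

### 3.2. The value of conventional data

Let $\mathcal G_n$ be the experiment (2.1) with standard normal errors, and let $\otimes$ denote independent observation with the same $a$.

**Theorem 2.** *Let $g$, $b$ and $c$ be as in Section 2.1. If $\beta>p/\{2\min(1,2-c)\}$, then $\Delta(\mathcal P_n,\mathcal P_n\otimes\mathcal G_n)\to0$. Consequently, under the conditions of Theorem 1, $\Delta(\mathcal R_n,\mathcal R_n\otimes\mathcal G_n)\to0$.*

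Thus a second sample of the same size, with errors centred at their mean, is asymptotically of no use.

### 3.3. Optimality

For lower bounds it is enough to treat specific distributions. We assume that

> $X_i$ is uniformly distributed and $f(u|x)\propto u^{c-1}\exp(-u^d)$, where either $0<c<1$ and $0<d\le1$, or $1<c<2$, $d>0$ and $d(2-c)\ne1$. (3.1)

These densities satisfy (2.2)–(2.4). They include all gamma densities ($d=1$) and all Weibull densities ($d=c$) with $c\in(0,1)\cup(1,2)$.

**Theorem 3.** *Assume (3.1).*

*(a) If $\beta\le p/(2d_*)$, then $\liminf_{n\to\infty}\Delta(\mathcal R_n,\mathcal P_n)>0$.*

*(b) If $0<2d_*\beta-p<c\beta$, then $\Delta(\mathcal R_n,\mathcal P_n)=n^{-\kappa+o(1)}$.*

Since $d_*$ is unchanged when $d$ is replaced by $\min(d,1)$, the smoothness condition in Theorem 1 is the best possible for every $c$, $d$ and $p$. Proofs are given in Section 5.

## 4. Examples

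Table 1 lists the thresholds for two standard families. Its last row shows when the rate $n^{-\beta/(c\beta+p)}$ is faster than $n^{-1/2}$, the property that Hall and Van Keilegom (2009) call super-efficiency.

**Table 1.** Each property holds if and only if $\beta/p$ exceeds the entry.

| Property | $0<c<1$ | $1<c<2$ |
|---|---|---|
| Equivalence, gamma errors | $1/2$ | $1/(4-2c)$ |
| Equivalence, Weibull errors | $1/(2c)$ | $1/(4-2c)$ |
| Super-efficiency | $1/(2-c)$ | $1/(2-c)$ |

The gamma row shows that super-efficiency is not necessary for equivalence. The Weibull row, with $c<2/3$, shows that it is not sufficient either.

Theorem 1 also covers the gamma errors with scale $1+2x$ and $c=0.5$ or $1.5$ used in the simulations of Hall and Van Keilegom (2009). With $p=1$ and $\beta=2$, it gives $\kappa=1/4$ and $\kappa=1/8$, respectively.

## 5. Technical arguments

### 5.1. Preliminaries

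In Sections 5.1–5.5 we take $\beta>p/(2d_*)$ and, without loss of generality, $d=d_*$. Thus $d\le1$ and $c+d\le2$. We suppose that $n$ is large, and write $A\lesssim B$ if $A\le n^{o(1)}B$ uniformly in all parameters. Distances between laws are in total variation. The argument $x$ of intensities is suppressed: all constructions are carried out for each $x$, measurably and with uniform constants.

We use two standard facts. First, let $P$ and $Q$ be Poisson laws with intensities $\lambda_1$ and $\lambda_2$, where $\int(\lambda_1^{1/2}-\lambda_2^{1/2})^2<\infty$. For $\operatorname{Re}\alpha=\frac12$,

$$\int dP^\alpha dQ^{1-\alpha}=\exp\Big[-\int\{\alpha\lambda_1+(1-\alpha)\lambda_2-\lambda_1^\alpha\lambda_2^{1-\alpha}\}\Big],\qquad \|P-Q\|_{\rm TV}^2\le\int(\lambda_1^{1/2}-\lambda_2^{1/2})^2. \tag{5.1}$$

Second, there is an integer $M=M(p,\beta)$ with the following property. If a cube is cut into $M^p$ congruent subcubes and a point is chosen in each, then any polynomial of degree less than $\beta$ is bounded on the cube by twice its largest absolute value at these points. This holds because, on the unit cube, the gradient of such a polynomial is bounded by a constant times its supremum norm.

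Now partition $\mathcal X$ into $N$ congruent cubes, choose such points in each cube, and let $\Pi w$ be the cube-by-cube least-squares polynomial fit to values $w_i$ at those points. Then

$$\sup_Q|\Pi w|\le C\max_{x_i\in Q}|w_i|\ \text{ for each cube }Q,\qquad \|\Pi\theta-\theta\|_\infty\le CN^{-\beta/p}\ \text{ for }\theta\in\mathcal A(\beta,2L). \tag{5.2}$$

Define $h^{-1}=\lfloor(n/\log^2n)^{1/(c\beta+p)}\rfloor$ and $\delta=C_0h^\beta$, where $C_0\geq1$ is fixed in Lemma 1. Put $\rho=n^{-1/2}\log n$ and

$$\eta(v)=v^d+\rho,\qquad e(v)=(nv^c)^{-\beta/p}+\delta^2/v,\qquad \omega_n^2=n\delta^c\eta(\delta)^2=n^{-2\kappa+o(1)}.$$

Since $\kappa<\frac12$, errors of order $n^{-1}$ can be ignored. Note that $\delta\le e(\delta)\le2\delta$, and that $e(v)$ and $v^{c-2}\eta(v)$ are non-increasing. All our errors will be bounded using

$$nv^{c-2}\eta(v)^2e(v)^2\lesssim\omega_n^2\qquad(\delta\le v\le1). \tag{5.3}$$

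The left side is comparable to a sum of four powers of $v$, so it suffices to check the two extreme values of $v$. The case $v=\delta$ is immediate. For $v=1$, note that $n\delta^4\le n\delta^{c+2d}$ and $(2\beta-p)/p\ge(2d\beta-p)/(c\beta+p)$.

Call $\lambda$ *admissible* if it equals $\frac13(1+\rho')gf(u)$ or $\frac13(1+\rho')gbcu^{c-1}I(u>0)$, with $|\rho'|\le\rho$. Write $\Omega[\lambda]$ for a Poisson process with intensity $n\lambda\{y-\theta(x)\}$.

**Lemma 1.** *If $\lambda$ is admissible and $\theta=a\in\mathcal A$, there is a countably valued estimator $\hat a\in\mathcal A$, computed from $\Omega[\lambda]$, such that $\|\hat a-a\|_\infty\le\delta$ with probability $1-O(n^{-2})$.*

**Proof.** Partition $\mathcal X$ into cubes of side $h$, each cut into $M^p$ subcubes. Let $\hat a$ be the first member of a fixed dense sequence in $\mathcal A$ such that, over every subcube, the least value of $y-\hat a(x)$ among the observed points lies in $[-h^\beta,2h^\beta]$. If there is none, take the first member.

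Since $nh^{p+c\beta}\ge\log^2n$, with probability $1-O(n^{-2})$ every subcube carries a point with $0<y-a(x)\le h^\beta$. On that event, any function within $h^\beta$ of $a$ qualifies. Moreover, in each subcube $a-\hat a\le2h^\beta$ at one point and $a-\hat a\ge-2h^\beta$ at one point. By continuity, $|a-\hat a|\le2h^\beta$ somewhere in each subcube. Now (5.2) gives $\|a-\hat a\|_\infty\le C_0h^\beta$. ∎

From now on $\theta$ lies in $\Theta=\{\theta\in\mathcal A(\beta,2L):\|\theta\|_\infty\le\delta\}$, and $u_*>0$ is a sufficiently small constant.

### 5.2. Borrowing Gaussian observations

Let $N(v)$ be the largest $p$th power of an integer not exceeding $nv^c/\log^3n$. Let $\mathcal Q(v)$ be the partition of $\mathcal X$ into $N(v)$ congruent cubes.

**Lemma 2.** *Let $\lambda$ be admissible, $8\delta\le u\le u_*$ and $1\le\Gamma=n^{o(1)}$. Let $(x_k,\gamma_k)$ be a countable family in $\mathcal X\times\mathbb R$ such that*

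$$\sum_{x_k\in Q}\gamma_k^2\le\Gamma\eta(u)/u^2\qquad\text{for all }Q\in\mathcal Q(u). \tag{5.4}$$

*There is a kernel, not depending on $\theta\in\Theta$, that carries $\Omega[\lambda]$ to a pair $(\Omega',(Z_k))$ whose law is within $n^{o(1)}\omega_n$ of the law described as follows.*

- *The process $\Omega'$ is distributed as $\Omega[\lambda]$.*
- *There is a random function $\bar\theta$ with $\|\bar\theta-\theta\|_\infty\lesssim e(u)$, and the joint law of $(\Omega',\bar\theta)$ does not depend on the family.*
- *Given $(\Omega',\bar\theta)$, the $Z_k$ are independent $N\{\gamma_k\bar\theta(x_k),1\}$.*

**Proof.** *Step 1: Nearly Gaussian coordinates.* Put $v_j=2^{j-J}u$ for $0\le j\le J$, where $J\geq 1$ is chosen so that $4\delta\le v_0<8\delta$. Let $s=-(\log\lambda)'$. By (2.3),
$$s'(y)=(c-1)y^{-2}\{1+O(y^d)\},$$
so $|s'(y)|\asymp y^{-2}$ on $(0,2u_*]$.

In layer $j$, meaning $v_j<y<2v_j$, define
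$$U=\sigma_j\{s(y)-s(3v_j/2)\},\qquad \sigma_j=C_1v_j\log n.$$
If $C_1$ is large, the range of $U$ contains $[-\log n,\log n]$. Also $|dy/dU|\asymp v_j/\log n$ and $d^2y/dU^2=O(v_j/\log^2n)$.

Declare a point with $|U|\le\log n$ to be a *candidate* with probability
$$C_2^{-1}v_j^c(\log n)^{-1}\phi(U)\,|dU/dy|\,/\lambda(y),$$
where $\phi$ is the standard normal density. This is at most 1 if $C_2$ is large. In the coordinates $(x,U)$, the candidates in layer $j$ have intensity $nC_2^{-1}v_j^c(\log n)^{-1}\phi(U)\lambda(y-\theta)/\lambda(y)$, and $\lambda(y-\theta)/\lambda(y)\asymp1$.

Taylor's formula gives
$$\log\frac{\lambda(y-\theta)}{\lambda(y)}=\theta s(3v_j/2)+tU+r(U),\qquad t=\frac{\theta(x)}{\sigma_j},$$
where $r=\theta^2\int_0^1(1-z)(\log\lambda)''(y-z\theta)\,dz$. By (2.3), the derivatives of $r$ with respect to $U$ satisfy

$$|r'|,\ |r''|\le(\delta/v_j)^2\le1. \tag{5.5}$$

Extend $r$ to $\mathbb R$ by keeping $r'$ constant beyond $\pm\log n$.

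Cut each cube of $\mathcal Q(v_j)$ into $M^p$ subcubes. Each subcube has an expected number of layer-$j$ candidates of order $\log^2n$. Hence, with probability $1-O(n^{-2})$, all subcubes in all layers contain a candidate. On the complementary event the kernel is arbitrary and we set $\bar\theta=\theta$.

In each subcube select the candidate with the smallest first coordinate. Condition on everything except the heights of the selected points. Their coordinates $U_i$ are then independent, with densities proportional to

$$\exp\{-w^2/2+t_iw+r_i(w)\} \tag{5.6}$$

on $[-\log n,\log n]$. Removing this truncation changes their joint law by $O(n^{-2})$, so we work with (5.6) on $\mathbb R$.

*Step 2: Amplification.* Put $\gamma^2=\Gamma\eta(u)\log^3n$. We construct an orthogonal transformation of the vector $(U_i)$ whose effect is, approximately, to multiply the $t_i$ in layer $J$ by $(1+\gamma^2)^{1/2}$ and leave the others unchanged.

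Write $N_j=N(v_j)$, let $\Pi_j$ be the fit based on the points selected in layer $j$, and let $\theta_j$ be the vector of values of $\theta$ at those points. For $j<J$, let $E_jw$ be the vector of values of $\Pi_jw$ at the points selected in layer $J$. Let $E_J$ be the identity. By (5.2),

$$\|E_j\|^2\le CN_J/N_j,\qquad \|E_j\theta_j-\theta_J\|_\infty\lesssim e(v_j). \tag{5.7}$$

For $0\le\tau\le1$ put $m_\tau=(1+\tau\gamma^2)^{1/2}$ and
$$t(\tau)=(\theta_0/\sigma_0,\ \ldots,\ \theta_{J-1}/\sigma_{J-1},\ m_\tau\theta_J/\sigma_J).$$
Let $q_\tau$ be the product of the densities (5.6), with $t(\tau)$ in place of $t$.

Put $\varpi=\gamma^2/(2\sigma_J^2)$. Let $A=A(\tau)$ be the antisymmetric block matrix whose only non-zero blocks are
$$A_{j+1,j}=-A_{j,j+1}^{\rm T}=\varpi\,\sigma_{j+1}\sigma_j\,E_{j+1}^{\rm T}E_j\qquad(0\le j<J),$$
except that the pair with $j+1=J$ is divided by $m_\tau$. This matrix does not depend on $\theta$.

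With a dot denoting differentiation in $\tau$, the blocks of $\dot t-At$ are
$$(\dot t-At)_j=\begin{cases}\varpi\sigma_0E_0^{\rm T}E_1\theta_1,&j=0,\\ \varpi\sigma_jE_j^{\rm T}(E_{j+1}\theta_{j+1}-E_{j-1}\theta_{j-1}),&0<j<J,\\ \varpi\sigma_Jm_\tau^{-1}(\theta_J-E_{J-1}\theta_{J-1}),&j=J.\end{cases}$$
In each case the last vector has entries $\lesssim e(v_j)$. For $j>0$ this is (5.7), and for $j=0$ it holds because $\delta\le8e(v_0)$. Furthermore,
$$\varpi N_J\lesssim nu^{c-2}\eta(u)\le nv_j^{c-2}\eta(v_j).$$
Therefore, by (5.7) and (5.3),

$$\|(\dot t-At)_j\|^2\lesssim\frac{(\varpi N_J)^2v_j^2e(v_j)^2}{N_j}\lesssim\omega_n^2,\qquad \|A_{j\pm1,j}\|\lesssim\frac{\varpi N_Jv_j^2}{N_j}\lesssim\eta(v_j). \tag{5.8}$$

Another consequence of (5.3) is

$$N_j\,\eta(v_j)^2(\delta/v_j)^4\lesssim\omega_n^2. \tag{5.9}$$

Let $O(\tau)$ solve $\dot O=AO$, with $O(0)$ the identity. It is orthogonal. Differentiating $q_\tau\{O(\tau)w\}$ in $\tau$ shows that the law of $O(1)U$ is within $\int_0^1E_{q_\tau}|D_\tau|\,d\tau$ of $q_1$, where
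$$D_\tau=\partial_\tau\log q_\tau(w)+(Aw)^{\rm T}\nabla\log q_\tau(w).$$

Put $\xi_i=w_i-t_i(\tau)-r_i'(w_i)$, so that $\xi=-\nabla\log q_\tau$. Under $q_\tau$ the $\xi_i$ are independent, with $E\xi_i=0$ and $E\xi_i^2=1-Er_i''\le2$. Write $r_i'(w_i)=\bar r_i+\tilde r_i$, where $\bar r_i$ is its mean. We have $\partial_\tau\log q_\tau=\dot t^{\rm T}(\xi+\tilde r)$ and $\xi^{\rm T}A\xi=0$, and so
$$D_\tau=(\dot t-At)^{\rm T}\xi+\dot t^{\rm T}\tilde r-\xi^{\rm T}A\bar r-\xi^{\rm T}A\tilde r.$$

The four terms have second moments bounded respectively by
$$2\|\dot t-At\|^2,\qquad \sum_i\dot t_i^2E\tilde r_i^2,\qquad 2\|A\bar r\|^2,\qquad 4\sum_{i,k}A_{ik}^2E\tilde r_k^2.$$
The last bound uses independence and the fact that $A$ has zero diagonal. Note that $|\dot t_i|\le\gamma^2\lesssim\eta(u)$ in layer $J$, that $\dot t_i=0$ elsewhere, and that $J=O(\log n)$. By (5.5), (5.8) and (5.9), all four bounds are $\lesssim\omega_n^2$. We may therefore proceed as though $O(1)U$ had density $q_1$.

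*Step 3: Splitting off the surplus.* Let $W$ be one of the rotated coordinates in layer $J$, and let $t$ and $r$ be the corresponding quantities in (5.6). Let $\zeta$ be an independent standard normal variable. With $\varphi=\arctan\gamma$, define $(U',V)$ by
$$W=U'\cos\varphi+V\sin\varphi,\qquad \zeta=-U'\sin\varphi+V\cos\varphi.$$
The density $P$ of $(U',V)$ at $(w,z)$ is proportional to
$$\exp\{-(w^2+z^2)/2+tw+\gamma tz+r(w\cos\varphi+z\sin\varphi)\}.$$

Compare this with the density $Q$ under which $U'$ has density (5.6) and, given $U'$, $V$ is $N\{\gamma t+r'(U')\sin\varphi,1\}$. Up to an additive constant, $\log(P/Q)$ equals
$$D=r(w\cos\varphi+z\sin\varphi)-r(w)-zr'(w)\sin\varphi+\gamma tr'(w)\sin\varphi+\tfrac12r'(w)^2\sin^2\varphi.$$
By (5.5), $|D|\le C\gamma^2(\delta/u)^2(1+|w|+z^2)$. Both laws have bounded fourth moments, because $|t|$ and $|r'|$ are at most 1 and $\gamma|t|\lesssim\eta(\delta)^{1/2}$ tends to zero.

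In general, $P\propto Qe^D$ implies
$$\int(P^{1/2}-Q^{1/2})^2\le E_PD^2+E_QD^2.$$
To see this, interchange $P$ and $Q$ if necessary so that $\int Qe^D\le1$. The left side is at most $4\int Q(1-e^{D/2})^2$, and $4(1-e^{D/2})^2\le D^2(1+e^D)$.

Summing over layer $J$, the total squared Hellinger error is at most $CN_J\gamma^4(\delta/u)^4$, which is $\lesssim\omega_n^2$ by (5.9).

Under the approximating law, the $U_i'$ and the rotated coordinates in the lower layers have their original joint distribution. Restoring the truncation and converting back to heights, we obtain $\Omega'$. Given $\Omega'$ and the selection, the $V_i$ are independent $N(\gamma\tilde\theta_i/\sigma_J,1)$, where by (5.5)
$$|\tilde\theta_i-\theta(x_i)|\le\sigma_J(\delta/u)^2\lesssim\delta^2/u.$$

*Step 4: Interpolation.* Put $\bar\theta=\Pi_J\tilde\theta$. By (5.2), $\|\bar\theta-\theta\|_\infty\lesssim e(u)$. Define the finite-rank operator $B$ by
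$$(Bw)_k=\gamma_k(\sigma_J/\gamma)(\Pi_Jw)(x_k).$$
By (5.2) and (5.4), $\|B\|^2\le C/\log n\le1$. Take $Z=BV+(I-BB^{\rm T})^{1/2}\zeta$, where $\zeta$ is now a sequence of fresh standard normal variables. Then $Z$ has the required conditional law. ∎

### 5.3. Moving points

**Lemma 3.** *Let $F$ and $G$ have five derivatives on $[\frac14,6]$, all bounded by $C$, with $F',G'\ge1/C$. Suppose that $F=G$ outside $[1,4]$, and that $|(F-G)^{(k)}|\le C\eta$ for $0\le k\le3$. There are constants $K$, $C'$ and $\eta_0$, depending only on $C$, such that the following holds for $0<\eta\le\eta_0$, with $\gamma=K\eta^{1/2}$.*

*There are increasing $C^1$ bijections $y_\pm$ of $\mathbb R$, equal to the identity outside $[1,4]$, such that*
$$H(y)=\tfrac12(1+\gamma m)F\{y_+(y)-t\}+\tfrac12(1-\gamma m)F\{y_-(y)-t\}$$
*satisfies*
$$|H'(y)-G'(y-t)|\le C'\eta\,(t^2+|m-t|)$$
*for all $\frac12\le y\le5$, $|t|\le\frac18$ and $m\in\mathbb R$.*

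**Proof.** Put $Q_1=F'\circ F^{-1}$. We take $y_\pm=F^{-1}(G\pm D)$, where the function $D$ is to solve

$$\gamma D=\tfrac12\{Q_1(G+D)+Q_1(G-D)\}-G'. \tag{5.10}$$

The right side equals $\eta D_0(y)+D^2\Psi(y,D)$, where
$$\eta D_0=Q_1(G)-G',\qquad \Psi=\tfrac12\int_{-1}^1(1-|z|)Q_1''(G+zD)\,dz.$$
Both $D_0$ and $\Psi$ are bounded in $C^1$, and $D_0$ vanishes outside $[1,4]$. Substituting $D=\eta^{1/2}w/K$ turns (5.10) into
$$w=D_0+K^{-2}w^2\,\Psi(y,\eta^{1/2}w/K).$$
For large $K$ the right side is a contraction of a fixed bounded interval. Its fixed point $w(y)$ is bounded in $C^1$ and vanishes wherever $D_0$ does. Hence $D$ and $y_+-y_-$ are $O(\eta^{1/2})$ in $C^1$, and $y_\pm$ are increasing if $\eta_0$ is small.

Replacing $m$ by $t$ changes $H'$ by $O(\gamma\eta^{1/2}|m-t|)=O(\eta|m-t|)$. So take $m=t$, and put $R(t,y)=H(y)-G(y-t)$. Then $R(0,y)=0$ by the definition of $y_\pm$, and $\partial_tR(0,y)=0$ by (5.10). It remains to show that $\partial_t^2R=O(\eta)$ in $C^1$, as a function of $y$.

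Each term of $\partial_t^2R$ that contains $\gamma$ is a bounded multiple of $\gamma\{F^{(k)}(y_+-t)-F^{(k)}(y_--t)\}$, with $k=1$ or $2$. Such terms are $O(\eta)$ in $C^1$. With $Q_2=F''\{F^{-1}(\cdot)-t\}$, the remaining terms are
$$\big[\tfrac12\{Q_2(G+D)+Q_2(G-D)\}-Q_2(G)\big]+\big[Q_2(G)-G''(y-t)\big].$$
Since $Q_2$ has three bounded derivatives, the first bracket and its derivative are $O(D^2+|DD'|)=O(\eta)$. The second bracket is $O(\eta)$ in $C^1$, because both $F^{-1}\{G(y)\}-y$ and $F''-G''$ are. ∎

### 5.4. Proof of Theorem 1

We first show that, for admissible $\lambda$, $\nu$ and $\mu$,

> there is a kernel that carries independent $(\Omega[\lambda],\Omega[\nu])$ to within $n^{o(1)}\omega_n$ of independent $(\Omega[\lambda],\Omega[\mu])$, uniformly in $\theta\in\Theta$. (5.11)

Let $\Lambda_\nu$ and $\Lambda_\mu$ be the integrals of $\nu$ and $\mu$ from zero. By (2.3),
$$|(\Lambda_\mu-\Lambda_\nu)^{(k)}(y)|\le C\eta(y)y^{c-k}\qquad(0<y\le1,\ 0\le k\le5).$$
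Put $u_j=2^{j-J}u_*$, where $J$ is now chosen so that $8\delta\le u_0<16\delta$. Let $\chi$ be smooth, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Define
$$\Lambda_j(y)=\Lambda_\nu(y)+\chi(y/u_j)\{\Lambda_\mu(y)-\Lambda_\nu(y)\},\qquad \nu_j=\Lambda_j'.$$
For small $u_*$ we have $\nu_j(y)\asymp y^{c-1}$ on $(0,1]$. Moreover $\nu_j=\mu$ on $(0,u_j]$, and $\Lambda_{j+1}=\Lambda_j$ outside $[u_j,4u_j]$.

*The lowest layer.* We have $n\int(\nu_0^{1/2}-\nu^{1/2})^2\le C\omega_n^2$. By (5.1), we may regard $\Omega[\nu]$ as $\Omega[\nu_0]$.

*Passing from $\nu_j$ to $\nu_{j+1}$.* Write $u=u_j$. Apply Lemma 3 to $F(y)=u^{-c}\Lambda_j(uy)$ and $G(y)=u^{-c}\Lambda_{j+1}(uy)$, with $\eta=\eta(u)$. Let $(x_k,y_k)$ be the points of $\Omega[\nu_j]$ with $u\le y_k\le4u$, and put $\gamma_k=(\pi/2)^{1/2}\gamma/u$, with $\gamma$ as in Lemma 3. With probability $1-O(n^{-2})$, no cube of $\mathcal Q(u)$ carries more than $\log^4n$ of these points. So (5.4) holds with $\Gamma=C\log^4n$.

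Obtain the $Z_k$ from Lemma 2, and move $y_k$ to $u\,y_\pm^{-1}(y_k/u)$, choosing the sign to be that of $Z_k$.

Under the approximating law in Lemma 2, $(\Omega',\bar\theta)$ is independent of $\Omega[\nu_j]$. Condition on it. The signs are then independent, with means
$$2\Phi\{\gamma_k\bar\theta(x_k)\}-1=\gamma m(x_k),\qquad m=\bar\theta/u+O(\gamma^2|\bar\theta/u|^3),$$
where $\Phi$ is the standard normal distribution function. With $t=\theta/u$, this gives $|m-t|\lesssim e(u)/u$.

The moved process is conditionally Poisson. Its intensity is $nu^{c-1}H'(y/u)$ for $u/2\le y\le5u$, and equals $n\nu_{j+1}(y-\theta)$ elsewhere. By Lemma 3 and (5.1), its squared distance from $\Omega[\nu_{j+1}]$ is
$$\lesssim nu^c\eta(u)^2\{\delta^4/u^4+e(u)^2/u^2\}\lesssim\omega_n^2.$$
This holds for every value of $(\Omega',\bar\theta)$. The output is therefore close to an independent pair $(\Omega[\lambda],\Omega[\nu_{j+1}])$, and the step can be repeated. There are $O(\log n)$ steps.

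*The region far from the boundary.* The process $\Omega[\nu_J]$ has intensity $n\mu(y-\theta)$ on $y\le u_*/2$. Delete its other points, and replace them as follows.

Let $s=-(\log\mu)'$, and let $\bar S(y)$ be the supremum of $|s|+|s'|^{1/2}$ over $[y-\delta,y+\delta]$. For each $k\ge2$, the integral $\int_{u_*/2}^\infty\bar S(y)^k\mu(y-t)\,dy$ is bounded uniformly in $|t|\le\delta$. This follows from (2.3) and (2.4) or, for the pure power, from $\bar S=O(1/y)$ and $c<2$. By Markov's inequality there is $1\le L_n=n^{o(1)}$ such that $\{y>u_*/2:\bar S>L_n\}$ has mass at most $n^{-3}$ under each $\mu(\cdot-t)$. We leave that set empty.

On the rest of $\{y>u_*/2\}$, generate a Poisson process $(x_k,y_k)$ with intensity $2n\mu(y)$, and put $\gamma_k=(\pi/2)^{1/2}s(y_k)$. Over a cube of $\mathcal Q(u_*)$, the sum $\sum\gamma_k^2$ is compound Poisson, with mean $O(\log^3n)$ and jumps $O(L_n^2)$. By Chernoff's bound, (5.4) holds with $u=u_*$ and $\Gamma=CL_n^2\log^4n$, except with probability $O(n^{-2})$.

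Apply Lemma 2, and keep the points with $Z_k>0$. Given $(\Omega',\bar\theta)$, they form a Poisson process with intensity
$$n\mu(y)\{1+s\bar\theta+O(|s\bar\theta|^3)\}.$$
The required intensity is $n\mu(y-\theta)=n\mu(y)\{1+s\theta+O(\delta^2\bar S^2)\}$. By (5.1) and (5.3), the squared error is $\lesssim n\{e(u_*)^2+\delta^4\}\lesssim\omega_n^2$. This proves (5.11).

*Globalisation.* Split a Poisson process with intensity $3n\nu\{y-a(x)\}$ at random into three independent parts. Compute $\hat a$ from the first part by Lemma 1. Subtract $\hat a(x)$ from the heights in the other two, so that $\theta=a-\hat a\in\Theta$ with probability $1-O(n^{-2})$. Apply (5.11), and add $\hat a(x)$ back.

The target law in (5.11), once $\hat a$ has been added back, does not depend on $\hat a$. So, up to an error $\lesssim\omega_n$, the three parts are again independent, and the third has been converted from $\nu$ to $\mu$. Since $\mu$ is also admissible, we can rotate the roles and convert the other two parts. Superposition gives a process with intensity $3n\mu\{y-a(x)\}$.

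Finally, let $\mathcal R_n^\pm$ be the regression experiments with Poisson sample sizes of mean $n(1\pm\rho)$. We have just shown that $\Delta(\mathcal R_n^\pm,\mathcal P_n)\lesssim\omega_n$. Discarding observations, and using Poisson tail bounds, gives

$$\operatorname{def}(\mathcal R_n^+,\mathcal R_n)+\operatorname{def}(\mathcal R_n,\mathcal R_n^-)=O(n^{-2}). \tag{5.12}$$

The theorem follows from the triangle inequality. ∎

### 5.5. Proof of Theorem 2

Only the pure power intensity is involved, so we may take $d=\min(1,2-c)$. Split the process into three parts, compute $\hat a$ from the first, and subtract it from the second. Draw $x_1,\ldots,x_n$ from $g$. Apply Lemma 2 to the second part, with $u=u_*$ and $\gamma_k=1$. Condition (5.4) holds with $\Gamma=C\log^4n$, except with probability $O(n^{-2})$.

Given $(\Omega',\bar\theta)$, the variables $Z_k+\hat a(x_k)$ are independent and normal, with unit variance and means within $\|\bar\theta-\theta\|_\infty$ of $a(x_k)$. Their squared distance from the Gaussian regression law is thus $\lesssim ne(u_*)^2\lesssim\omega_n^2$. Adding $\hat a$ back to $\Omega'$ and reassembling the three parts proves that $\operatorname{def}(\mathcal P_n,\mathcal P_n\otimes\mathcal G_n)\to0$. The reverse deficiency is zero. ∎

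### 5.6. Proof of Theorem 3

As in Brown and Zhang (1998) and Ray and Schmidt-Hieber (2018), we compare Bayes risks under a product prior. In this section $d$ is the exponent in (3.1).

**Lemma 4.** *Let $\mathcal E_1$ and $\mathcal E_2$ be experiments with parameter $I\in\{0,1\}$. Suppose that, for some prior, their Bayes risks under squared error are $B_1<B_2$. Put $\xi=\min\{1,m^{1/2}(B_2-B_1)\}$. Then, for each integer $k\ge2$, the $m$-fold products, with parameter in $\{0,1\}^m$, satisfy*
$$\operatorname{def}(\mathcal E_2^m,\mathcal E_1^m)\ge C_k^{-1}\xi^{k/(k-1)}.$$

**Proof.** Use the product prior. Put $B=B_1+\xi m^{-1/2}\le B_2$. For estimators $\hat I_j\in[0,1]$, define the gain
$$G=\prod_{j=1}^m\big[1+m^{-1/2}\{B-(\hat I_j-I_j)^2\}\big].$$
Its factors are non-negative, and the $I_j$ are independent given the data. Hence every rule in $\mathcal E_2^m$ has $EG\le\{1+m^{-1/2}(B-B_2)\}^m\le1$.

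In $\mathcal E_1^m$, the posterior means give $EG=(1+\xi/m)^m\ge1+\xi$. They also give $EG^k\le C_k'$, since the factors are independent and equal $1+O(m^{-1/2})$, with means $1+O(m^{-1})$. With $T=(2C_k'/\xi)^{1/(k-1)}$, it follows that $E\min(G,T)\ge1+\xi/2$. As $\min(G,T)$ takes values in $[0,T]$, the deficiency is at least $\xi/(2T)$. ∎

*Expansion of Hellinger transforms.* Let $\lambda(u)=u^{c-1}\exp(-u^d)$ and $\lambda_0(u)=u^{c-1}$, both zero for $u\le0$. For $\alpha=\frac12-\mathrm is$ with $s\in\mathbb R$, put
$$J(t)=\int\{\alpha\lambda(u)+(1-\alpha)\lambda(u-t)-\lambda(u)^\alpha\lambda(u-t)^{1-\alpha}\}\,du.$$
Define $J_0$ likewise from $\lambda_0$. By scaling, $J_0(t)=t^cJ_0(1)$.

Let $W(t)$ equal $t^{c+d}$, $t^2\log(1/t)$ or $t^2$, according as $c+d$ is less than, equal to or greater than 2. We claim that, as $t\downarrow0$,

$$|J(t)-J_0(t)|\le C|\alpha|^3W(t),\qquad \{J(t)-J_0(t)\}/W(t)\to k(s), \tag{5.13}$$

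where $k$ is continuous and not identically zero.

The range $u\le2t$ contributes $O(|\alpha|t^{c+d})$ to $J-J_0$. For $u>2t$, put $z=\log\{\lambda(u-t)/\lambda(u)\}$. The integrand of $J$ is then
$$\lambda(u)\{\alpha+(1-\alpha)e^z-e^{(1-\alpha)z}\}=\lambda(u)\{\tfrac12\alpha(1-\alpha)z^2+R(z)\},$$
where $|R(z)|+|zR'(z)|\le C|\alpha|^3|z|^3(1+e^z)$. The same holds for $J_0$, with $z_0$ in place of $z$. For $2t<u\le1$ we have $z_0=O(t/u)$ and $z-z_0=u^d-(u-t)^d$. On this range the difference of the two integrands is therefore

$$\tfrac12\alpha(1-\alpha)t^2\{i(u)-i_0(u)\}+O(|\alpha|^3t^3u^{c+d-4}), \tag{5.14}$$

where $i=\lambda'^2/\lambda$ and $i_0=\lambda_0'^2/\lambda_0$. For $u>1$ the leading term is the same, and the remainder has integral $O(|\alpha|^3t^3)$. As $u\downarrow0$,
$$i(u)-i_0(u)=-(c-1)(c-1+2d)u^{c+d-3}+O(u^{c+2d-3}).$$
These estimates give the bound in (5.13). They also give $|J_0(1)|\le C|\alpha|^3$. For the limit there are three cases.

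(i) If $c+d>2$, then $k=\frac12\alpha(1-\alpha)\int_0^\infty(i-i_0)$. Evaluating the gamma integrals,
$$\int_0^\infty(i-i_0)=d^{-1}\,\Gamma\{(c-2)/d\}\,\{1-d(2-c)\},$$
which is non-zero by (3.1).

(ii) If $c+d=2$, then $k=-\frac12\alpha(1-\alpha)(c-1)(3-c)\neq0$.

(iii) If $c+d<2$, substitute $u=tv$ and use (5.14) for dominated convergence. This gives
$$-k=\frac{\alpha}{c+d}+\int_1^\infty\Big[\alpha v^{c+d-1}+(1-\alpha)(v-1)^{c+d-1}-v^{\alpha(c-1)}(v-1)^{(1-\alpha)(c-1)}\{\alpha v^d+(1-\alpha)(v-1)^d\}\Big]dv.$$
The integrand is $O(v^{c+d-3})$ at infinity, locally uniformly in $\alpha$. The right side is thus holomorphic in a strip containing $0\le\operatorname{Re}\alpha\le1$. It equals $1/(c+d)$ at $\alpha=1$, so it cannot vanish on the whole line $\operatorname{Re}\alpha=\frac12$.

This proves (5.13).

*The product experiment.* Now put $h^{-1}=\lfloor n^{1/(c\beta+p)}\rfloor$, $m=h^{-p}$ and $t=t_0h^\beta$. Partition $\mathcal X$ into $m$ cubes with lower corners $x_j$. Let $\psi$ be a smooth non-zero function, supported in the interior of $\mathcal X$, with $0\le\psi\le1$. If $t_0$ is small, then
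$$a_I(x)=t\sum_jI_j\,\psi\{(x-x_j)/h\}$$
belongs to $\mathcal A$ for all $I\in\{0,1\}^m$.

On this family, $\mathcal R_n^\pm$ and $\mathcal P_n$ are $m$-fold products of binary experiments. By (5.1), the Hellinger transforms of the factors are
$$A_\pm(s)=\exp\Big[-(1\pm\rho)nh^pbc\int J\{t\psi(x)\}dx\Big],\qquad A_0(s)=\exp\Big[-nh^pt^cbc\,J_0(1)\int\psi^c\Big].$$
Here $nh^pt^c\to t_0^c$, and both exponents have non-positive real part.

Put $\eta_n=W(t)/t^c\ge t^{d_*}$. In both parts of the theorem $2d_*\beta<c\beta+p$, and so $\rho=o(\eta_n)$. By (5.13), $\{A_\pm(s)-A_0(s)\}/\eta_n$ is bounded by $C|\alpha|^3$ and converges to
$$A_\infty(s)=-t_0^c\,bc\,k(s)\Big(\int\psi^{c+d_*}\Big)\exp\Big\{-t_0^c\,bc\,J_0(1)\int\psi^c\Big\}.$$
This function is continuous and not identically zero.

Consider a binary experiment with densities $q_0$ and $q_1$, Hellinger transform $A$ and prior $P(I=1)=w$. Its Bayes risk under squared error is
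$$\int\frac{w(1-w)q_0q_1}{(1-w)q_0+wq_1}=\frac12\int_{-\infty}^\infty(1-w)^{1/2-\mathrm is}\,w^{1/2+\mathrm is}\,\frac{A(s)}{\cosh(\pi s)}\,ds.$$
This follows from the identity $\int e^{\mathrm isz}/\cosh(\pi s)\,ds=1/\cosh(z/2)$.

The Fourier transform of $A_\infty(s)/\cosh(\pi s)$ is not identically zero. Hence we can fix $w\in(0,1)$ so that the Bayes risks $B_\pm$ and $B_0$ of the factors satisfy
$$(B_\pm-B_0)/\eta_n\to B_\infty\ne0,$$
with the same limit for both signs.

If $B_\infty>0$, apply Lemma 4 to $\operatorname{def}(\mathcal R_n^+,\mathcal P_n)$. If $B_\infty<0$, apply it to $\operatorname{def}(\mathcal P_n,\mathcal R_n^-)$. By (5.12), each of these deficiencies is at most $\Delta(\mathcal R_n,\mathcal P_n)+O(n^{-2})$. In either case,
$$\xi\ge C^{-1}\min(1,m^{1/2}t^{d_*})\asymp\min\big[1,\ n^{(p-2d_*\beta)/\{2(c\beta+p)\}}\big].$$
If $\beta\le p/(2d_*)$ then $\xi$ is bounded away from zero, which proves (a). Under the condition in (b), $\xi\ge C^{-1}n^{-\kappa}$. Since the integer $k$ in Lemma 4 is arbitrary, $\Delta(\mathcal R_n,\mathcal P_n)\ge n^{-\kappa+o(1)}$. Together with Theorem 1 this proves (b). ∎

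## 6. Conclusion

When the error density has a power singularity with $c\in(0,1)\cup(1,2)$, and the regression function is smoother than $p/(2d_*)$, the leading term of the density determines the whole statistical problem. Optimality theory for estimation, testing and confidence sets, under bounded loss, can then be developed once in the Poisson model and transferred to every such error distribution. At or below that smoothness, the remaining features of the distribution can change what is achievable.

The argument treats the error distribution as given, the design as random and $c$ as constant. Natural next problems are to let $c$ vary with the covariate, and to construct transformations that do not require knowledge of the remainder $\ell$.
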